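\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem{coralph}[theoalph]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\e{\varepsilon}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}

\begin{document}
\title{\bf Realizing the Jacobians of a $3$-Dimensional Anosov Flow\\ by Averaging Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gu and Shi proved that, in the orbit-equivalence class of a transitive Anosov flow on a closed $3$-manifold, the stable and unstable periodic Jacobians can be prescribed by any two H\"older functions of zero pressure, and that they determine the flow up to smooth orbit-equivalence. We give a short proof that relies only on textbook hyperbolic dynamics. The orbit-equivalence is obtained in one step, by solving three scalar equations formed with a partition of unity. The description of the Teichm\"uller space by two function spaces follows.
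\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian $3$-manifold. We write $C^{1+}$ for $C^1$ with locally H\"older derivative, and a flow $\Phi$ on $M$ is $C^{1+}$ if the map $(x,t)\mapsto\Phi^t(x)$ is. An \emph{orbit-equivalence} from $\Phi$ to $\Psi$ is a homeomorphism of $M$ that takes the oriented orbits of $\Phi$ to those of $\Psi$.

A nonsingular flow $\Phi$ with generator $X$ is \emph{Anosov} if it preserves a splitting
\[TM=E^{ss}\oplus\RR X\oplus E^{uu}\]
in which $E^{ss}$ is contracted and $E^{uu}$ is expanded at a uniform exponential rate. It is \emph{transitive} if it has a dense orbit. Our purpose is to give a simple proof of the theorem of Gu and Shi \cite{GS} that classifies, up to smooth orbit-equivalence, the flows orbit-equivalent to a transitive one.

\subsection{Realization of the Jacobians}

Put
\[J^s_\Phi(x,t)=\log\|D\Phi^t|_{E^{ss}(x)}\|\quad\text{and}\quad J^u_\Phi(x,t)=\log\|D\Phi^t|_{E^{uu}(x)}\|.\]
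For a periodic point $p$ of least period $\tau(p)$, let $J^{s/u}(p,\Phi)=J^{s/u}_\Phi(p,\tau(p))$. The topological pressure of a function $f$ is denoted by $P_f(\Phi)$.

\begin{theoalph}[{\cite[Theorem A]{GS}}]\label{thm main}
Let $\Phi$ be a transitive $C^{1+}$ Anosov flow on $M$, and let $f_s,f_u:M\to\RR$ be H\"older functions with $P_{f_s}(\Phi)=P_{f_u}(\Phi)=0$. There are a $C^{1+}$ Anosov flow $\Psi$ on $M$ and a H\"older orbit-equivalence $H$ from $\Phi$ to $\Psi$ such that, for every periodic point $p$ of $\Phi$,
\begin{equation}\label{eq data}
J^s(H(p),\Psi)=\int_0^{\tau(p)}f_s(\Phi^tp)\,dt,\qquad
J^u(H(p),\Psi)=-\int_0^{\tau(p)}f_u(\Phi^tp)\,dt.
\end{equation}
If $(\Psi_1,H_1)$ and $(\Psi_2,H_2)$ both have these properties, there is a $C^{1+}$ diffeomorphism which is an orbit-equivalence from $\Psi_1$ to $\Psi_2$ and sends $H_1(\cO)$ to $H_2(\cO)$ for each orbit $\cO$ of $\Phi$.
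\end{theoalph}

The starting point is due to Cawley \cite{Ca}, who treated Anosov diffeomorphisms of the $2$-torus. The potentials give measures on the strong unstable and strong stable leaves. In each flow box $U_i$, the distribution functions $u_i,s_i$ of these measures are transverse coordinates in which the flow has the desired Jacobians. These coordinates are only H\"older. The main task is to find a homeomorphism $h$ of $M$ that makes all the functions $u_i\circ h$ and $s_i\circ h$ smooth at once.

We do this with one formula. Let $t_i$ be the time coordinate of $U_i$, let $\tilde u_i,\tilde s_i$ be moving averages of $u_i,s_i$ at a small scale, and let $\{\chi_i\}$ be a partition of unity. Then $x=h(y)$ is the solution near $y$ of
\[\sum_i\chi_i(y)\Big[\big(u_i,s_i,t_i\big)(x)-\big(\tilde u_i,\tilde s_i,t_i\big)(y)\Big]=0.\]
The only estimate needed is that the terms containing $d\chi_i$ are negligible when this equation is differentiated. It follows from the doubling property of the measures.

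\begin{remark}
We compare this with earlier work and record what is borrowed.
\begin{itemize}
\item The proof in \cite{GS} introduces a class of H\"older flows and deforms twice within it, each time along an auxiliary one-dimensional foliation. Each deformation needs a H\"older metric adapted to the measures, which is built cell by cell in an appendix. That proof also calls on Journ\'e's lemma, sub-actions, Hart's smoothing theorem \cite{Ha} and Asaoka's construction of the measures from Markov partitions \cite{As}. None of these is needed here.
\item Asaoka \cite{As} and Marty \cite{Mt} use such measures to change the smooth structure of the manifold. Here the smooth structure stays fixed. Bowden and Massoni \cite{BM} smooth homeomorphisms between pairs of foliations by induction over a triangulation. Our formula is closer in spirit to the center of mass of Karcher \cite{Ka} and to the averaging of quasisymmetric functions by Beurling and Ahlfors \cite{BA}. The contribution of this paper is its use for the present problem, in Section \ref{sec deform}.
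\item The results of Section \ref{sec prelim} are known, and we include short proofs. The measures are due to Margulis \cite{Ma} for constant potentials and to Haydn \cite{Hy} in general; see also \cite{As}, and \cite{Cl} for their uniqueness. We obtain them as limits of weighted lengths, in the manner of Margulis.
\item The uniqueness in Theorem \ref{thm main} belongs to the rigidity theory of de la Llave \cite{dL} and Pollicott \cite{Po}. In \cite{GS} it is quoted from \cite[Appendix A]{GLRH}. We deduce it from the uniqueness of the measures and the classical device of averaging along orbits; compare \cite{Gh}.
\end{itemize}
\end{remark}

\subsection{The Teichm\"uller space}

Consider pairs $(\Psi,H)$, where $\Psi$ is a $C^{1+}$ Anosov flow on $M$ and $H$ is a H\"older orbit-equivalence from $\Phi$ to $\Psi$. Identify two pairs when they satisfy the last conclusion of Theorem \ref{thm main}, and call the quotient $\mathcal T(\Phi)$. Let $\mathbb F(\Phi)$ be the space of H\"older functions on $M$ modulo constants and H\"older coboundaries of $\Phi$.

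\begin{coralph}\label{cor teich}
Let $\Phi$ be a transitive $C^{1+}$ Anosov flow on $M$. Applying Theorem \ref{thm main} to representatives of zero pressure gives a bijection $\mathbb F(\Phi)\times\mathbb F(\Phi)\to\mathcal T(\Phi)$.
\end{coralph}

For the unmarked form stated in \cite{GS}, see Remark \ref{rmk unmarked}. We do not revisit the other results of \cite{GS}, on the topology of the space of Anosov flows and on flows with $C^1$ strong foliations.

\medskip
\noindent{\bf Organization of this paper:}
Section \ref{sec prelim} constructs the measures and the coordinates they define. Section \ref{sec deform} constructs the homeomorphism $h$ and the new flow. Section \ref{sec space} proves Theorem \ref{thm main} and Corollary \ref{cor teich}.

\section{Preliminaries}\label{sec prelim}

In this section $\Phi$ is a $C^{1+}$ Anosov flow on $M$. The positive constants $C,\alpha,\lambda$ may change from line to line, and $A\asymp B$ means $C^{-1}A\le B\le CA$.

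\subsection{Anosov flows}

Let $\cF^s,\cF^u$ be the weak foliations, tangent to $E^s=E^{ss}\oplus\RR X$ and $E^u=E^{uu}\oplus\RR X$. A \emph{cocycle} is a locally H\"older function $c:M\times\RR\to\RR$ with $c(x,t+t')=c(x,t)+c(\Phi^tx,t')$. We use the following standard facts \cite{FH,KH}.
\begin{enumerate}[label=(F\arabic*)]
\item The Anosov splitting and the local product structure are H\"older continuous.
\item An orbit-equivalence between Anosov flows carries the weak stable and weak unstable foliations of the first flow to those of the second.
\item If $\Phi$ is transitive, every leaf of $\cF^s$ and of $\cF^u$ is dense.
\item (Liv\v sic \cite{Li}) If $\Phi$ is transitive and a cocycle $c$ satisfies $c(p,\tau(p))=0$ for all periodic points $p$, then $c(x,t)=\beta(\Phi^tx)-\beta(x)$ for a H\"older function $\beta$.
\end{enumerate}
The main examples of cocycles are $J^u=J^u_\Phi$ and, for a H\"older function $f$,
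\[c_f(x,t)=-\int_0^tf(\Phi^\sigma x)\,d\sigma.\]

An \emph{arc} is a nondegenerate bounded interval in a strong unstable leaf. We write $\ell$ for the length measure on these leaves and $|I|=\ell(I)$. Arcs shrink exponentially in the past, so every cocycle has bounded distortion:
\begin{equation}\label{eq distortion}
|c(x,t)-c(y,t)|\le C|\Phi^tI|^\alpha\qquad(x,y\in I,\ t\ge0).
\end{equation}

\subsection{Cocycles along the stable foliation}

Let $\gamma$ be a path from $x$ to $y$ in a leaf of $\cF^s$. For a unique $\eta=\eta(\gamma)$, it is homotopic in that leaf to the orbit segment from $x$ to $\Phi^\eta x$ followed by a strong stable segment. For a cocycle $c$, put
\begin{equation}\label{eq extension}
c(\gamma)=\lim_{t\to\infty}\big(c(x,t+\eta)-c(y,t)\big).
\end{equation}
The convergence is exponential, uniformly over paths of bounded length. On short paths $c(\gamma)$ is a H\"older function of the pair $(x,y)$. To see this, compare two pairs at distance $d$ by using (F1) and stopping the limit at a small multiple of $|\log d|$.

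The function $\gamma\mapsto c(\gamma)$ is additive, invariant under homotopies in the leaf with fixed ends, equal to $c$ on orbit segments, and uniformly small on short paths. These four properties characterize it. Indeed, $\gamma$ is homotopic to the path that flows from $x$ for time $t+\eta$, crosses a short strong stable segment, and flows back to $y$ for time $t$.

A \emph{holonomy} is a homeomorphism $\pi:I\to I'$ between arcs obtained by sliding each $x\in I$ along a path $\gamma_x$ in its weak stable leaf, where the paths vary continuously and have bounded length. An example is $\Phi^t|_I$. A \emph{$c$-conformal measure} $\mu$ consists of a locally finite Borel measure on each strong unstable leaf, such that
\[\mu(\pi A)=\int_Ae^{c(\gamma_x)}\,d\mu(x)\]
for every holonomy $\pi$ and Borel set $A\subset I$. By additivity, it suffices to check this for short paths.

A \emph{box} $U$ is an open set obtained by flowing a small smooth cross-section for a short time, where the cross-section is a rectangle for the traces of $\cF^s$ and $\cF^u$. We take it to contain an arc $I_U$ that meets each plaque of $\cF^s$ once, and a strong stable segment that meets each plaque of $\cF^u$ once. For $x\in U$ let $x^*\in I_U$ be the point on the stable plaque of $x$.

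Given a $c$-conformal measure $\mu$ without atoms, let $u(x)$ be the signed $\mu$-measure of the part of $I_U$ between a base point and $x^*$. Let $b(x)$ be the value of $c$ on a path in the plaque from $x^*$ to $x$. Then $b$ is H\"older, $u$ is constant on stable plaques, and
\begin{equation}\label{eq local}
\mu=e^{b}\,|du|\quad\text{on every arc in }U,
\end{equation}
where $|du|$ is the Stieltjes measure. When $\mu=\ell$, we write $a$ in place of $u$.

The next lemma is the classical formula for the Jacobian of holonomy; compare \cite{PR}. We prove it because it is often stated only for $C^2$ flows.

\begin{lemma}\label{lem length}
The length $\ell$ is $J^u$-conformal, and in each box $a$ is a $C^{1+}$ submersion.
\end{lemma}

\begin{proof}
Let $\pi$ be a holonomy, let $K$ be a short arc with endpoint $x$, and let $\eta=\eta(\gamma_x)$. Let $\lambda$ be a rate of contraction of $E^{ss}$. Choose $t$ so that $K_1=\Phi^{t+\eta}K$ has length $e^{-\lambda t/2}$. Then $t\to\infty$ as $|K|\to0$.

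The arc $K_2=\Phi^t\pi K$ is obtained by sliding $K_1$ along paths of length $o(1)$. The initial points of $K_1$ and $K_2$ are at distance $O(e^{-\lambda t})=o(|K_1|)$, and their terminal points lie on one stable plaque. In a chart, $E^{uu}$ and $E^s$ are constant up to $o(1)$ near these arcs. Comparing displacements modulo $E^s$ gives $|K_2|/|K_1|\to1$. By \eqref{eq distortion},
\[\frac{|\pi K|}{|K|}=\exp\big(J^u(x,t+\eta)-J^u(\pi x,t)+o(1)\big)\longrightarrow e^{J^u(\gamma_x)}.\]
So $\pi$ is $C^1$ with this derivative, which is the first assertion.

By \eqref{eq local}, $a$ has derivative $\pm e^{-b}$ along arcs, and it is constant on stable plaques. Joining two nearby points by an arc followed by a path in a plaque shows that $a$ is differentiable. Its differential vanishes on $E^s$ and has norm $e^{-b}$ on $E^{uu}$, so it is nonzero and H\"older.
\end{proof}

A bar will denote the corresponding object for the reversed flow. Thus each box has $C^{1+}$ coordinates $(a,\bar a,t)$, where $t$ is the flow time from the cross-section.

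\subsection{The Radon--Nikodym realization}

\begin{proposition}\label{prop measure}
Let $\Phi$ be transitive, let $f$ be H\"older and let $c=c_f$. A nonzero $c$-conformal measure $\mu$ exists if and only if $P_f(\Phi)=0$. In that case:
\begin{enumerate}
\item $\mu$ is unique up to a positive factor.
\item For each $r\in(0,1)$ there is $\theta>0$ such that $\mu(I')\ge\theta\mu(I)$ for all arcs $I'\subset I$ with $r|I|\le|I'|$ and $|I|\le1$. Moreover $C^{-1}|I|^{1/\alpha}\le\mu(I)\le C|I|^\alpha$ when $|I|\le1$.
\item $c(x,t)\ge\lambda t-C$ for all $x\in M$ and $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (F3) and compactness, every point is joined to the middle third of any arc of length at least $r$ by a weak stable path whose length is bounded in terms of $r$. This gives:
\begin{itemize}
\item[$(*)$] For each $r\in(0,1)$ there is $R$ such that, if $|I|,|I'|\in[r,1/r]$, then $I'$ is covered by at most $R$ images of subarcs of $I$ under holonomies along paths of length at most $R$.
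\end{itemize}

\emph{Weighted lengths.} Let $k=J^u-c$ and $d\mu_t(x)=e^{k(x,t)}d\ell(x)$. By Lemma \ref{lem length}, and by \eqref{eq extension} applied to $k$,
\begin{equation}\label{eq almost}
\mu_t(\pi A)=\int_Ae^{c(\gamma_x)+o(1)}\,e^{k(x,\,t+\eta(\gamma_x))}\,d\ell(x).
\end{equation}
The error is bounded for $t\ge0$ and tends to $0$ as $t\to\infty$, uniformly over paths of bounded length. Let $Z(t)$ be the $\mu_t$-measure of one fixed arc. By $(*)$ and \eqref{eq almost}, $\mu_t(I)\asymp Z(t)$ for $t\geq0$ and $|I|\in[r,1/r]$, with a constant depending on $r$.

Take an arc $I$ of small length $\delta$. For large $t$, cut $\Phi^tI$ into arcs $K$ with $\delta\le|K|\le2\delta$, and let $x_K\in I$ be the preimage of the midpoint of $K$. A change of variables and \eqref{eq distortion} give $\mu_{t+t'}(I)\asymp\sum_Ke^{-c(x_K,t)}\mu_{t'}(K)$ for $t'\ge0$. Hence
\[Z(t)\asymp\sum_Ke^{-c(x_K,t)}\quad\text{and}\quad Z(t+t')\asymp Z(t)Z(t').\]
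By Fekete's lemma, $Z(t)\asymp e^{Pt}$ for some $P\in\RR$.

The points $x_K$ are $(t,\delta/2)$-separated. On the other hand, finitely many arcs $I$ suffice to meet every weak stable disk of radius $\delta$, and their points $x_K$ together are $(t,C\delta)$-spanning. Since $-c(x,t)$ is the integral of $f$ along the orbit, the definitions of pressure by separated and by spanning sets give $P=P_f(\Phi)$.

\emph{Existence.} Suppose $P=0$, so that $Z(t)\asymp1$. By Tychonoff's theorem, the averages $\frac1n\int_0^n\mu_t\,dt$ have a weak-$*$ limit point $\mu$, simultaneously on all leaves, and $\mu\neq0$. Integrate \eqref{eq almost} against a continuous test function and average over $t\in[0,n]$. By Fubini's theorem, removing the bounded shift $\eta(\gamma_x)$ changes the average by $O(1/n)$. Hence $\mu$ is $c$-conformal.

\emph{Properties.} Now let $\mu$ be any nonzero $c$-conformal measure. By $(*)$, $\mu(I)\asymp1$ for $|I|\in[r,1/r]$. With the notation above, $1\asymp\mu(I)\asymp\sum_Ke^{-c(x_K,t)}\asymp e^{Pt}$, so $P=0$. Similarly, by \eqref{eq distortion},
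\begin{equation}\label{eq gibbs}
\mu(I)\asymp e^{-c(x,T)}\qquad\text{if }x\in I,\ T\ge0\text{ and }|\Phi^TI|=1.
\end{equation}
Every arc of length at most $1$ has such a $T$. Thus any two nonzero $c$-conformal measures $\mu,\nu$ are comparable on all short arcs, and therefore on all Borel sets. Take the largest $\kappa$ with $\nu\ge\kappa\mu$. Then $\nu-\kappa\mu$ is $c$-conformal and dominates no positive multiple of $\mu$, so it is zero. This proves item 1.

Let $I'\subset I$ be as in item 2, and let $|\Phi^TI|=1$. Bounded distortion of $J^u$ gives $|\Phi^TI'|\ge r/C$. So $\mu(\Phi^TI')\asymp1$, and $\mu(I')\asymp e^{-c(x,T)}\asymp\mu(I)$ for $x\in I'$. In particular, each half of an arc carries a fraction between $\theta$ and $1-\theta$ of its measure. Repeated halving gives the H\"older bounds.

Finally, for $x\in M$ and $T\ge0$, take $I\ni x$ with $|\Phi^TI|=1$. Then $|I|\le Ce^{-\lambda T}$, and item 3 follows from \eqref{eq gibbs} and item 2.
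\end{proof}

\section{The Deformation of the Flow}\label{sec deform}

Let $\Phi,f_s,f_u$ be as in Theorem \ref{thm main}. Apply Proposition \ref{prop measure} to $\Phi$ and $f_u$, and to the reversed flow and $f_s$; reversing time does not change the pressure. In each box we obtain two functions
\[u=\phi(a),\qquad s=\bar\phi(\bar a),\]
together with the H\"older functions $b,\bar b$ of \eqref{eq local}. By item 2 of that proposition, $\phi$ and $\bar\phi$ are increasing and bi-H\"older. They are also \emph{doubling}: the increments over two nested intervals of comparable lengths are comparable.

Near a point of two boxes $U_i$ and $U_j$, \eqref{eq local} shows that
\begin{equation}\label{eq transition}
u_i=g(u_j)\quad\text{with}\quad|g'(u_j)|=e^{b_j-b_i}.
\end{equation}
Along an arc, the right side is a H\"older function of $u_j$. So $g$ is a $C^{1+}$ diffeomorphism. The same holds for $s$. The goal of this section is the following.

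\begin{proposition}\label{prop deform}
There are a bi-H\"older homeomorphism $h$ of $M$ and a nonsingular $C^{1+}$ flow $\Psi$ on $M$ such that:
\begin{enumerate}
\item For every box $U$, the map $(u\circ h,s\circ h):h^{-1}(U)\to\RR^2$ is a $C^{1+}$ submersion.
\item $h(\Psi^ry)=\Phi^{T(y,r)}h(y)$ for a function $T$ with $T(y,0)=0$ and $\frac12\le\partial_rT\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Cover $M$ by finitely many boxes $U_i$, and take a smooth partition of unity $\{\chi_i\}$ with $\operatorname{supp}\chi_i\subset U_i$. For small $\e>0$ define, near $\operatorname{supp}\chi_i$,
\[\tilde u_i=\frac1{2\e}\int_{-\e}^{\e}\phi_i(a_i+\sigma)\,d\sigma,\qquad
\tilde s_i=\frac1{2\e}\int_{-\e}^{\e}\bar\phi_i(\bar a_i+\sigma)\,d\sigma.\]
These functions are $C^{1+}$, because $\phi_i$ and $\bar\phi_i$ are H\"older. We define $x=h(y)$ as the solution near $y$ of
\begin{align}
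\textstyle\sum_i\chi_i(y)\big(u_i(x)-\tilde u_i(y)\big)&=0,\label{eq U}\\
\textstyle\sum_i\chi_i(y)\big(s_i(x)-\tilde s_i(y)\big)&=0,\label{eq S}\\
\textstyle\sum_i\chi_i(y)\big(t_i(x)-t_i(y)\big)&=0.\label{eq T}
\end{align}
In \eqref{eq U} we replace $(a_i,u_i,\tilde u_i)$ by its negative where necessary, so that all the $a_i$ increase in the same direction near $y$. The equation does not depend on which direction is chosen. We treat \eqref{eq S} in the same way, so no orientability is needed.

Every point has a neighborhood $V$ which is a cube in the coordinates $(a,\bar a,t)$ of one box, and whose closure lies in $U_i$ whenever $V$ meets $\operatorname{supp}\chi_i$. Only these indices $i$ matter on $V$. With $z=(a,\bar a)$, we have on $V$
\[a_i=\psi_i(a),\qquad u_i=g_i(u),\qquad t_i=t+q_i(z),\]
where $\psi_i,g_i$ are increasing $C^{1+}$ diffeomorphisms and $q_i$ is $C^{1+}$. Choose finitely many such cubes whose concentric halves cover $M$. We take $y$ in one of the halves and look for $x\in V$. All constants below are independent of $y$ and $\e$.

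\begin{claim}\label{claim transverse}
Equation \eqref{eq U} is equivalent to $u(x)=v(y)$, where $v$ is a $C^{1+}$ function. Moreover $\phi^{-1}(v(y))=a(y)+O(\e)$, and $dv$ is a positive multiple of $da+O(\e)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim transverse}]
Let $L$ be a bi-Lipschitz constant for the $\psi_i$. Put
\[v_\pm=\phi\big(a(y)\pm L\e\big),\qquad m=v_+-v_->0.\]
Since $\phi_i=g_i\circ\phi\circ\psi_i^{-1}$, we have $g_i(v_-)\le\tilde u_i(y)\le g_i(v_+)$. The function
\[v\mapsto\textstyle\sum_i\chi_i(y)\big(g_i(v)-\tilde u_i(y)\big)\]
has positive derivative. So it has exactly one zero $v(y)$, this zero lies in $[v_-,v_+]$, and
\begin{equation}\label{eq error}
\big|g_i(v(y))-\tilde u_i(y)\big|\le Cm.
\end{equation}
On the other hand,
\begin{equation}\label{eq main term}
d\tilde u_i=\frac{\phi_i(a_i+\e)-\phi_i(a_i-\e)}{2\e}\,da_i=\rho_i\,da,\qquad\text{with}\quad\rho_i\ge\frac m{C\e}.
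\end{equation}
Indeed, the numerator is at least a constant times $\phi(a+\e/L)-\phi(a-\e/L)$, which is at least a constant times $m$ because $\phi$ is doubling.

By the implicit function theorem, $v$ is $C^{1+}$ and
\[\Big(\sum_i\chi_i\,g_i'(v)\Big)dv=\Big(\sum_i\chi_i\rho_i\Big)da-\sum_i\big(g_i(v)-\tilde u_i\big)\,d\chi_i.\]
The coefficient of $da$ is at least $m/(C\e)$ by \eqref{eq main term}, and the last sum is $O(m)$ by \eqref{eq error}. The claim follows.
\end{proof}

Likewise, \eqref{eq S} is equivalent to $s(x)=w(y)$, where $w$ is $C^{1+}$ and $dw$ is a positive multiple of $d\bar a+O(\e)$. The three equations therefore say
\begin{equation}\label{eq solved}
z(x)=\big(\phi^{-1}(v(y)),\bar\phi^{-1}(w(y))\big),\qquad t(x)=G\big(y,z(x)\big),
\end{equation}
where $G$ is the $C^{1+}$ function
\[G(y,\zeta)=t(y)+\sum_i\chi_i(y)\big(q_i(z(y))-q_i(\zeta)\big).\]
There is exactly one solution in $V$, and it is at distance $O(\e)$ from $y$. Hence the solutions found in different cubes agree, and they define a continuous map $h:M\to M$. We have $u\circ h=v$ and $s\circ h=w$, and $dv,dw$ are independent for small $\e$. Together with \eqref{eq transition}, this proves item 1.

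By \eqref{eq transition}, the fibers of the maps $(v,w)$ form a one-dimensional foliation of $M$, tangent to a vector $X+O(\e)$. The continuous $1$-form $\omega=\sum_i\chi_i\,dt_i$ satisfies $\omega(X)=1$, so it does not vanish along this foliation. Let $\Psi$ be the flow along the leaves whose velocity $Y$ satisfies $\omega(Y)=1$.

\begin{claim}\label{claim flow}
Near every point there is a $C^{1+}$ chart $(v,w,r)$ in which $\Psi$ is translation in $r$. In particular, $\Psi$ is $C^{1+}$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim flow}]
Since $dt_i(X)=1$, each triple $(v,w,t_i)$ is a $C^{1+}$ chart near the point. In this chart, integrate $\chi_i$ with respect to the last variable. The result is a $C^{1+}$ function $r_i$ with $dr_i=\chi_i\,dt_i$ along the leaves. Then $r=\sum_ir_i$ satisfies $dr(Y)=1$.
\end{proof}

It remains to show that $h$ is a homeomorphism. At $\zeta=z(h(y))=z(y)+O(\e)$, the differential of $G$ in $y$ is
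\[d_yG=\omega+\sum_i\big(q_i(z(y))-q_i(\zeta)\big)\,d\chi_i=\omega+O(\e).\]
So in the charts $(v,w,r)$ and $(z,t)$, formula \eqref{eq solved} reads
\[h(v,w,r)=\big(\zeta,\,G(v,w,r;\zeta)\big),\qquad\zeta=\big(\phi^{-1}(v),\bar\phi^{-1}(w)\big),\qquad\partial_rG=1+O(\e).\]
This gives item 2. It also shows that $h$ is locally a bi-H\"older homeomorphism: $(v,w)\mapsto\zeta$ is bi-H\"older, and the equation $G=t$ determines $r$ as a $C^1$ function of $(v,w,\zeta,t)$. As $M$ is compact, $h$ is a covering map. It is close to the identity, hence homotopic to it and surjective on $\pi_1(M)$. So it has one sheet.
\end{proof}

\section{The Orbit-Equivalence Class}\label{sec space}

In this section we prove the two parts of Theorem \ref{thm main}, and then Corollary \ref{cor teich}.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{thm main}, existence]
Take $h,\Psi,Y,\omega$ from Proposition \ref{prop deform} and its proof, and let $H=h^{-1}$. For $\xi\in T_yM$ and $x=h(y)$, put
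\[\|\xi\|_u=e^{b(x)}\,|d(u\circ h)(\xi)|,\qquad\|\xi\|_s=e^{\bar b(x)}\,|d(s\circ h)(\xi)|.\]
By \eqref{eq transition}, these continuous seminorms do not depend on the box. Their kernels are two planes that meet in $\RR Y$. With $T=T(y,r)$, we have
\begin{equation}\label{eq growth}
\|D\Psi^r\xi\|_u=e^{-\int_0^Tf_u(\Phi^tx)\,dt}\,\|\xi\|_u,\qquad
\|D\Psi^r\xi\|_s=e^{\int_0^Tf_s(\Phi^tx)\,dt}\,\|\xi\|_s.
\end{equation}
Indeed, within one box $u\circ h$ is constant along $\Psi$, and $b(\Phi^Tx)-b(x)=c_{f_u}(x,T)$. The same argument applies to $s$, and the general case follows by composition. By item 3 of Proposition \ref{prop measure} and $T\ge r/2$, the first factor in \eqref{eq growth} grows and the second decays exponentially as $r\to\infty$.

To find the strong stable bundle, let $E$ be the kernel of $\|\cdot\|_u$, which is invariant, and let $\omega_r=(\Psi^r)^*\omega|_E$. For $0\le r'\le1$, the form $\omega_{r'}-\omega_0$ vanishes on $Y$, so it is bounded by $C\|\cdot\|_s$. Hence
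\[|\omega_{r+r'}(\xi)-\omega_r(\xi)|\le C\|D\Psi^r\xi\|_s\le Ce^{-\lambda r}\|\xi\|_s\qquad(\xi\in E,\ r\ge0).\]
So $\omega_r$ converges uniformly to an invariant form on $E$ that equals $1$ on $Y$. Its kernel $E^{ss}_\Psi$ is a continuous invariant line field transverse to $Y$. On it $\|\cdot\|_s$ is a norm, so it is contracted exponentially. Reversing time gives $E^{uu}_\Psi$ inside the kernel of $\|\cdot\|_s$. Thus $\Psi$ is Anosov, and \eqref{eq growth} over one period of a closed orbit is \eqref{eq data}.
\end{proof}

\begin{remark}
The map $H$ is bi-H\"older and $O(\e)$-close to the identity. One can also make the generator of $\Psi$ a $C^{1+}$ vector field, which is a special case of \cite{Ha}. Embed $M$ in Euclidean space, with a smooth retraction $\Pi$ of a tubular neighborhood. For small $\delta$, the map $y\mapsto\Pi\big(\frac1\delta\int_0^\delta\Psi^r(y)\,dr\big)$ is a $C^{1+}$ diffeomorphism. It sends $Y(y)$ to $D\Pi\cdot(\Psi^\delta(y)-y)/\delta$, which is $C^{1+}$ in $y$.
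\end{remark}

\subsection{Uniqueness}

We first show that the periodic Jacobians force the transverse coordinates, and then smooth along the orbits.

\begin{lemma}\label{lem transverse}
Let $H$ be a H\"older orbit-equivalence from the transitive flow $\Phi$ to a $C^{1+}$ Anosov flow $\Psi$. Let $f$ be a H\"older function with $J^u(H(p),\Psi)=c_f(p,\tau(p))$ for all periodic points $p$ of $\Phi$. Then $P_f(\Phi)=0$. If $u$ is the function that the $c_f$-conformal measure $\mu$ defines in a box, then $u\circ H^{-1}$ is a $C^{1+}$ submersion.
\end{lemma}

\begin{proof}
Write $H(\Phi^tx)=\Psi^{\vartheta(x,t)}H(x)$. For small $t$, $\vartheta$ is a difference of time coordinates in a box of $\Psi$, so it is a H\"older cocycle. Hence
\begin{equation}\label{eq pullback}
\hat c(x,t)=J^u_\Psi\big(H(x),\vartheta(x,t)\big)
\end{equation}
is a cocycle over $\Phi$. By (F2) and the characterization of \eqref{eq extension}, $\hat c(\gamma)=J^u_\Psi(H\circ\gamma)$ for all weak stable paths $\gamma$.

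Let $\hat a,\hat b$ be the functions of \eqref{eq local} for the length measure in a box of $\Psi$. Then $\hat a\circ H$ is constant on stable plaques of $\Phi$ and strictly monotone on arcs. Define
\[\nu=e^{\hat b\circ H}\,|d(\hat a\circ H)|\]
on arcs of $\Phi$. This does not depend on the box, since $e^{\hat b}|d\hat a|$ does not. A holonomy along short paths preserves $\hat a\circ H$ and changes $\hat b\circ H$ by $\hat c(\gamma_x)$. So $\nu$ is a nonzero $\hat c$-conformal measure.

By (F4), $\hat c(x,t)-c_f(x,t)=\beta(\Phi^tx)-\beta(x)$ with $\beta$ H\"older. By \eqref{eq extension}, the same relation holds along all weak stable paths, so $e^{-\beta}\nu$ is $c_f$-conformal. Proposition \ref{prop measure} now gives $P_f(\Phi)=0$ and $\nu=\kappa e^\beta\mu$ with $\kappa>0$. Thus, locally,
\[\hat a\circ H=g(u)\quad\text{with}\quad|g'(u)|=\kappa\,e^{\beta+b-\hat b\circ H}.\]
As in \eqref{eq transition}, $g$ is a $C^{1+}$ diffeomorphism. So $u\circ H^{-1}=g^{-1}\circ\hat a$ is a $C^{1+}$ submersion by Lemma \ref{lem length}.
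\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}, uniqueness]
Apply Lemma \ref{lem transverse} to the flows and to their reverses. For $j=1,2$, the maps $(u,s)\circ H_j^{-1}$ are $C^{1+}$ submersions whose fibers are local orbits of $\Psi_j$; the two differentials are independent because their kernels are $E^s$ and $E^u$. So $F=H_2\circ H_1^{-1}$ induces $C^{1+}$ diffeomorphisms between local cross-sections of $\Psi_1$ and $\Psi_2$.

For a map $F$ and a function $\beta$, write $\beta\cdot F$ for the map $x\mapsto\Psi_2^{\beta(x)}F(x)$. If $\beta$ is continuous and two $C^{1+}$ maps are related in this way, then $\beta$ is $C^{1+}$, as one sees in a flow box of $\Psi_2$.

Sliding $F$ onto local cross-sections gives $C^{1+}$ maps $\beta_i\cdot F$ on a finite open cover of $M$, with $\beta_i$ continuous. The differences $\beta_i-\beta_j$ are then $C^{1+}$. Put $\beta=\sum_i\chi_i\beta_i$ for a smooth partition of unity subordinate to this cover. Each $\beta-\beta_j$ is $C^{1+}$, so $F_0=\beta\cdot F$ is $C^{1+}$.

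Write $F(\Psi_1^tx)=\Psi_2^{\vartheta(x,t)}F(x)$. Then $F_0(\Psi_1^tx)=\Psi_2^{\vartheta_0(x,t)}F_0(x)$, where
\[\vartheta_0(x,t)=\vartheta(x,t)+\beta(\Psi_1^tx)-\beta(x),\]
and $\vartheta_0$ is $C^{1+}$ by the same observation. Since $\vartheta(\cdot,1)$ has a positive minimum, $\vartheta_0(\cdot,T)>0$ for some large $T$. Define the $C^{1+}$ map
\[F_1=B\cdot F_0,\qquad B(x)=\frac1T\int_0^T\vartheta_0(x,t)\,dt.\]
It takes an orbit segment of $\Psi_1$ of duration $r$, starting at $x$, to one of $\Psi_2$ of duration
\[\vartheta_0(x,r)+B(\Psi_1^rx)-B(x)=\frac1T\int_0^T\big(\vartheta_0(x,t+r)-\vartheta_0(x,t)\big)\,dt.\]
The derivative of this at $r=0$ is $\vartheta_0(x,T)/T>0$. On cross-sections, $F_1$ induces the same maps as $F$, up to holonomy along $\Psi_2$. So $F_1$ is a local diffeomorphism. It is homotopic to the homeomorphism $F$, hence it is a diffeomorphism. It preserves the orientation of orbits and sends each orbit to the same orbit as $F$ does.
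\end{proof}

\subsection{The Teichm\"uller space}

\begin{proof}[Proof of Corollary \ref{cor teich}]
Every class in $\mathbb F(\Phi)$ has a representative $f-P_f(\Phi)$ of zero pressure. By (F4), two functions of zero pressure lie in the same class exactly when their periodic integrals agree. So the map is well defined by Theorem \ref{thm main}. It is injective because a $C^1$ orbit-equivalence preserves periodic Jacobians.

Given a pair $(\Psi,H)$, take $\hat c$ as in \eqref{eq pullback} and let $f_u=-\hat c(\cdot,1)$. For a periodic point $p$, the cocycle identity gives
\[-\int_0^{\tau(p)}f_u(\Phi^tp)\,dt=\hat c(p,\tau(p))=J^u(H(p),\Psi).\]
By Lemma \ref{lem transverse}, $P_{f_u}(\Phi)=0$. Reversing time gives $f_s$. Hence the map is surjective.
\end{proof}

\begin{remark}\label{rmk unmarked}
The corresponding corollary in \cite{GS} forgets the marking $H$. It asserts that the set of $C^{1+}$ orbit-equivalence classes of Anosov flows orbit-equivalent to $\Phi$ admits some bijection with $\mathbb F(\Phi)\times\mathbb F(\Phi)$. This also follows, because both sets have the cardinality of the continuum. The upper bounds are clear. For the lower bounds, take a H\"older function $-1\le g\le0$ that equals $-1$ on one closed orbit $\cO$ and $0$ on another. The pressure $P_{\kappa g}(\Phi)$ is continuous and bounded for $\kappa\ge0$, so the integral of $\kappa g-P_{\kappa g}(\Phi)$ over $\cO$ takes a continuum of values. By Theorem \ref{thm main}, each value is a stable periodic Jacobian of some flow, and a single flow has only countably many.
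\end{remark}

\end{document}
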